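# A sharp Komlós–Major–Tusnády theorem for the median and quantiles of independent Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanson proved that $\sqrt n$ times the median of $n$ independent Brownian motions converges weakly to a Gaussian process. We show that the exact rate of this convergence in the uniform norm is $n^{-1/2}\log n$. We also find the exact rate in every Hölder norm of order less than $1/4$. The upper bounds come from one explicit coupling, which approximates all $n$ order statistics at once, uniformly in time. The lower bounds hold for every coupling, already for the median alone.

## 1. Introduction

Let $B_1,\dots,B_n$ be independent standard Brownian motions started at $0$. For $0<u<1$, let $Q_n(t,u)$ be the $\lceil nu\rceil$-th smallest of $B_1(t),\dots,B_n(t)$. The median is $M_n(t)=Q_n(t,1/2)$. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and put $z=\Phi^{-1}$.

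### Known results

Swanson [12] proved that, along odd $n$, the process $\sqrt n\,M_n$ converges weakly in $C[0,\infty)$ to the centered Gaussian process $X$ with
$$\mathbb E X(s)X(t)=\sqrt{st}\,\arcsin\frac{s\wedge t}{\sqrt{st}} .$$
He treated other quantiles, with smooth initial densities, in [13]. Kuelbs and Zinn [10], building on Kuelbs, Kurtz and Zinn [9], proved convergence uniformly over $u\in[\delta,1-\delta]$ for a class of self-similar processes. These results give no rate.

The best rates known to us are due to Kevei and Mason, who work with fractional Brownian motion. One combines their couplings of the time-dependent empirical process [6, Propositions 1 and 2] with their Bahadur–Kiefer representations [7, Theorem 3 and Corollary 1]. For Brownian motion and $u\in[\delta,1-\delta]$, the resulting uniform error is

- $n^{-1/32}(\log n)^{69/64}$ on $[t_0,T]$ with $t_0>0$;
- $n^{-1/47}(\log n)^{69/64}$ on $[0,T]$.

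They remark in [6] that their rates are unlikely to be near optimal. At a single time, the uniform quantile process can be coupled to a Brownian bridge with error $n^{-1/2}\log n$. This is the theorem of Csörgő and Révész [2], based on the construction of Komlós, Major and Tusnády [8].

### New results

Put $U_n(t,u)=\Phi(Q_n(t,u)/\sqrt t)$. Let $G$ be the continuous centered Gaussian field on $(0,\infty)\times[0,1]$ with
$$\mathbb E\,G(s,v)G(t,w)=\mathbb P\big(B_1(s)\le \sqrt s\,z(v),\ B_1(t)\le\sqrt t\,z(w)\big)-vw. \tag{1.1}$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. For each $n\ge3$, one can construct $B_1,\dots,B_n$ and $G$ on one probability space so that, for all $T>0$ and $x\ge0$,*
$$\mathbb P\Big(\sup_{T\le t\le 2T}\ \sup_{0<u<1}\big|\sqrt n\,(U_n(t,u)-u)-G(t,u)\big|>C\,\frac{\log n+x}{\sqrt n}\Big)\le e^{-x}.$$

Thus the classical fixed-time rate holds uniformly in time, with no restriction on the rank.

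For $0<\alpha<1$ define
$$X_n^\alpha(t)=\sqrt n\,\big(Q_n(t,\alpha)-\sqrt t\,z(\alpha)\big),\qquad X^\alpha(t)=\frac{\sqrt t\,G(t,\alpha)}{\varphi(z(\alpha))},\qquad X^\alpha(0)=0 .$$
For $\alpha=1/2$ these are $\sqrt n\,M_n$ and $X$. For $f:[0,1]\to\mathbb R$ with $f(0)=0$, let
$$\|f\|_\gamma=\sup_{0\le s<t\le1}\frac{|f(t)-f(s)|}{(t-s)^\gamma}.$$
The norm $\|\cdot\|_0$ is equivalent to the uniform norm.

**Theorem 2.** *Fix $\alpha\in(0,1)$ and $\gamma\in[0,1/4)$. There are constants $c,C>0$ such that the following hold.*

*(a) Under the coupling of Theorem 1, for all $n\ge 3$ and $x\ge0$,*
$$\mathbb P\big(\|X_n^\alpha-X^\alpha\|_\gamma>C\,n^{2\gamma-1/2}(\log n+x)^{1-\gamma}\big)\le e^{-x}.$$
*For $\gamma=0$, one may take the supremum over $\alpha\in[\delta,1-\delta]$ inside the probability, with $C=C(\delta)$.*

*(b) For every sequence of couplings of $X_n^\alpha$ with $X^\alpha$,*
$$\mathbb P\big(\|X_n^\alpha-X^\alpha\|_\gamma\ge c\,n^{2\gamma-1/2}(\log n)^{1-\gamma}\big)\longrightarrow1 .$$

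*(c) With respect to $\|\cdot\|_\gamma$, the Prokhorov distance and each Wasserstein distance $W_p$, $1\le p<\infty$, between the laws of $X_n^\alpha$ and $X^\alpha$ have exact order $n^{2\gamma-1/2}(\log n)^{1-\gamma}$ as $n\to\infty$.*

In particular, **the exact rate in Swanson's theorem is $n^{-1/2}\log n$**. By scaling, $[0,1]$ may be replaced by any $[0,T]$. Our coupling depends on $n$ and uses Itô calculus. We make no claim about fractional Brownian motion, or about approximations simultaneous in $n$, both of which are covered in [6, 7].

### Method

The Bahadur–Kiefer remainder already has order $n^{-1/4}$, so we avoid that representation. We relabel the Brownian increments by the current rank of the particle, and use the relabelled noise to drive $G$. Such relabelling is standard for rank-based diffusions; see [11]. Driving a martingale and its Gaussian approximation by the same noise is also a known device; see [3].

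The coupling error is then a stochastic integral. Its quadratic variation receives a contribution of order $1/n$ from each of about $\log n$ scales. We control all scales together by one application of Talagrand's inequality, which gives the correct power of the logarithm. The lower bound comes from rare times at which the quantile crosses an unusually large gap between particles.

## 2. Conventions and standard tools

Throughout, $n\ge3$ and $L\ge\log n$. An event is called **likely** if its complement has probability at most $n^Ce^{-L}$. An intersection of polynomially many likely events, with a common $C$, is likely. Taking $L=C\log n+x$ converts a likely bound into a bound of the form stated in the theorems.

The constants $c,C$ and those in $\lesssim$ and $\asymp$ are absolute, except in (G2) below and in the proof of Theorem 2, where they may depend on the fixed parameters.

Write $\bar u=\min(u,1-u)$ and $p_r(x)=r^{-1/2}\varphi(x/\sqrt r)$. The usual normal tail bounds give
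$$\varphi(z(u))\asymp \bar u\,(1+|z(u)|),\qquad 1+|z(u)|\asymp\sqrt{\log(1/\bar u)} . \tag{2.1}$$
For $0<r\le1$, direct inspection gives
$$(1+|x|)\,p_r'(x)^2\lesssim(\sqrt r+|x|)^{-4},\qquad p_r'(x)^2\lesssim(\sqrt r+|x|)^{-3}p_r(x). \tag{2.2}$$

Set
$$V_i(t)=\Phi(B_i(t)/\sqrt t),\qquad F_n(t,v)=\frac1n\sum_{i=1}^n\mathbf 1\{V_i(t)\le v\},\qquad R(t,v)=F_n(t,v)-v .$$
At each time the $V_i(t)$ are independent and uniform on $(0,1)$, and $U_n(t,\cdot)$ is their empirical quantile function.

The quantity
$$\nu(s,v;t,w)=\mathbb P\big(\mathbf 1\{V_1(s)\le v\}\ne\mathbf 1\{V_1(t)\le w\}\big)$$
is a pseudometric. For $0<s\le t$,
$$\mathbb E|G(s,v)-G(t,w)|^2\le\nu(s,v;t,w)\le|v-w|+2\varphi(z(w))\sqrt{1-s/t}. \tag{2.3}$$
The first inequality follows from (1.1). For the second, recall that the derivative of the bivariate normal distribution function in the correlation is the bivariate density. Hence
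$$\nu(s,w;t,w)=\frac1\pi\int_{\sqrt{s/t}}^1\frac{e^{-z(w)^2/(1+\theta)}}{\sqrt{1-\theta^2}}\,d\theta\le\frac12e^{-z(w)^2/2}\sqrt{1-s/t},$$
and the triangle inequality completes the bound.

We use two standard facts about a continuous centered Gaussian process $Y$. Each follows by covering the domain with polynomially many overlapping boxes, and applying chaining and the Borell–TIS inequality on each box.

**(G1)** Suppose $\mathbb E|Y(t,u)-Y(s,v)|^2\lesssim\sqrt{|t-s|}+|u-v|$ on a subrectangle of $[0,2]\times[0,1]$. For each $\rho\ge1/n$, it is likely that
$$|Y(t,u)-Y(s,v)|\lesssim\sqrt{\rho L}\quad\text{whenever }\sqrt{|t-s|}+|u-v|\le\rho .$$

**(G2)** Suppose $\mathbb E|Y(t)-Y(s)|^2\lesssim|t-s|^{2H}$ on $[0,1]$, and $0\le\gamma<H$. For each $\tau\ge n^{-2}$, it is likely that
$$|Y(t)-Y(s)|\lesssim\sqrt L\,\tau^{H-\gamma}|t-s|^\gamma\quad\text{whenever }0<|t-s|\le\tau .$$

We also use the following form of Talagrand's inequality [14, 1].

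**(T)** Let $Y_1,\dots,Y_n$ be i.i.d. centered random vectors in a separable Banach space. Suppose $\|Y_1\|\le b$, and $\mathbb E\Lambda(Y_1)^2\le\sigma^2$ for every linear functional $\Lambda$ of norm at most $1$. Then $Z=\|n^{-1}\sum_iY_i\|$ satisfies, with probability at least $1-e^{-L}$,
$$Z\lesssim\mathbb EZ+\sigma\sqrt{L/n}+bL/n .$$

## 3. The coupling

Let $\xi$ be a white noise on $(0,\infty)\times(0,1]$, with its completed time filtration $(\mathcal F_t)$. Put $I_i=((i-1)/n,i/n]$ and
$$B_i(t)=\sqrt n\,\xi((0,t]\times I_i).$$
Let $\pi_s:(0,1]\to(0,1]$ translate $I_i$ onto $I_k$, where $k$ is the rank of $B_i(s)$ and ties are broken by index. This is a predictable, measure-preserving bijection. For $f\in L^2(0,1)$ define
$$W_t(f)=\int_0^t\!\!\int_0^1f(\pi_su)\,\xi(ds,du).$$
Then $\langle W(f),W(g)\rangle_t=t\int fg$. By Lévy's characterization, $W$ is a white noise in the filtration $(\mathcal F_t)$.

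For $0<s<t$ and $a,v\in(0,1)$, put
$$K_t(a;s,v)=p_{t-s}\big(\sqrt t\,z(a)-\sqrt s\,z(v)\big).$$
Itô's formula, applied to the martingale $s\mapsto\Phi\big((\sqrt t\,z(a)-B_i(s))/\sqrt{t-s}\big)$, gives
$$\mathbf 1\{V_i(t)\le a\}=a-\int_0^tK_t(a;s,V_i(s))\,dB_i(s). \tag{3.1}$$
For $u\in I_i$ we have $U_n(s,\pi_su)=V_i(s)$. Summing (3.1) over $i$ therefore yields
$$\sqrt n\,(a-F_n(t,a))=\int_0^t\!\!\int_0^1K_t(a;s,U_n(s,u))\,W(ds,du). \tag{3.2}$$

We define
$$G(t,a)=\int_0^t\!\!\int_0^1K_t(a;s,u)\,W(ds,du),\qquad G(t,0)=G(t,1)=0 . \tag{3.3}$$
The integrand is deterministic, so $G$ is a centered Gaussian field. Since $V_1(s)$ is uniform, (3.1) and Itô's isometry show that its covariance is (1.1). By (2.3) it has a continuous version, which we use.

Rescaling $\xi$ shows that the joint law of $F_n(c\,\cdot,\cdot)$, $U_n(c\,\cdot,\cdot)$ and $G(c\,\cdot,\cdot)$ does not depend on $c>0$. We write $K=K_1$.

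## 4. Two estimates for the empirical distribution

**Lemma 3.** *It is likely that, for all $s,t\in[1/n,2]$, $v,w\in[0,1]$ and $u\in(0,1)$,*
$$\max_i|V_i(t)-V_i(s)|\lesssim L/n\quad\text{if } s\le t\le(1+n^{-2})s, \tag{4.1}$$
$$|R(s,v)-R(t,w)|\lesssim\sqrt{\nu(s,v;t,w)L/n}+L/n, \tag{4.2}$$
$$|R(s,u)|+|U_n(s,u)-u|\lesssim\sqrt{\bar uL/n}+L/n . \tag{4.3}$$

*Proof.* Use the time grid $n^{-1}(1+n^{-2})^j$, $j\ge0$, which has $O(n^2\log n)$ points in $[1/n,2]$. For $s\le t$,
$$|V_i(t)-V_i(s)|\lesssim|B_i(t)-B_i(s)|/\sqrt s+(t/s-1).$$
The reflection principle on each grid interval gives (4.1), even with $\sqrt L/n$ on the right.

Use the space grid $n^{-1}\mathbb Z\cap[0,1]$. Bernstein's inequality and a union bound give (4.2) for all pairs of grid points. By (4.1), for any $(s,v)$ there are a neighbouring grid time $s'$ and grid values $v^\pm$ with $|v^\pm-v|\lesssim L/n$ such that
$$F_n(s',v^-)\le F_n(s,v)\le F_n(s',v^+).$$
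By (2.3), $\nu(s,v;s',v^\pm)\lesssim L/n$. This extends (4.2) to all points.

Taking $w\in\{0,1\}$ in (4.2) gives the bound on $R$ in (4.3). If $v=U_n(s,u)$, then $F_n(s,v-)<u\le F_n(s,v)$, so $|u-v|\lesssim\sqrt{\bar vL/n}+L/n$. Since $\bar v\le\bar u+|u-v|$, the rest of (4.3) follows. ∎

The next lemma saves a logarithm compared with applying (4.2) at each scale separately.

**Lemma 4.** *Fix $a\in(0,1)$ with $m:=\varphi(z(a))>L/n$. For $0<h<m$, let $s_h=1-h^2/m^2$ and*
$$S(h)=\sup_{0\le v\le1}\frac{|R(s_h,v)-R(1,a)|}{h+|v-a|}.$$
*It is likely that $\int_{L/n}^mS(h)^2\,dh\lesssim L/n$.*

*Proof.* By right continuity and monotone convergence, it suffices to treat the case where $v$ ranges over a finite set $\mathcal N$, with constants independent of $\mathcal N$. We apply (T) in $L^2((L/n,m);\ell^\infty(\mathcal N))$ to $Y_i=f_i-\mathbb Ef_i$, where
$$f_i(h,v)=\frac{\mathbf 1\{V_i(s_h)\le v\}-\mathbf 1\{V_i(1)\le a\}}{h+|v-a|}.$$
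Then $Z^2=\int_{L/n}^m S(h)^2\,dh$. Note that (2.3) gives $\nu(s_h,a;1,a)\le2h$.

*The uniform bound.* The envelope $H(h)=\sup_v|f_1(h,v)|$ is at most $1/h$. So we may take $b=2\sqrt{n/L}$.

*The mean.* Symmetrization and Doob's inequality for the random signs give the usual bound
$$\mathbb E\sup_{|v-a|\le\rho}|R(s,v)-R(s,a)|^2\lesssim\rho/n .$$
Also $\mathbb E|R(s_h,a)-R(1,a)|^2\le2h/n$. Decomposing dyadically in $|v-a|$, we obtain
$$\mathbb ES(h)^2\lesssim\sum_{j\ge0}\frac{2^jh/n}{(2^jh)^2}\lesssim\frac1{nh}.$$
Thus $\mathbb EZ^2\lesssim(\log n)/n\le L/n$.

*The weak variance.* Suppose $\rho\ge h$ and $H(h)>1/\rho$. Then either $|V_1(s_h)-a|\le\rho$, or $\mathbf 1\{V_1(s_h)\le a\}\ne\mathbf 1\{V_1(1)\le a\}$. Hence $\mathbb P(H(h)>1/\rho)\le4\rho$. Together with $H(h)\le 1/h$, this gives $\mathbb EH(h)^p\lesssim h^{1-p}$ for $p\in\{3/2,3\}$. By Hölder's inequality,
$$\mathbb EH(h)H(h')\lesssim k(h,h'):=(h\wedge h')^{-1/3}(h\vee h')^{-2/3}.$$
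We have $\int_0^\infty k(h,h')\,h'^{-1/2}\,dh'=12\,h^{-1/2}$, so by Schur's test $k$ is the kernel of a bounded operator on $L^2(0,\infty)$.

Every functional $\Lambda$ of norm at most $1$ satisfies $|\Lambda(f_1)|\le\int g(h)H(h)\,dh$ for some deterministic $g\ge0$ with $\int g^2\le1$. Therefore
$$\mathbb E\Lambda(Y_1)^2\le\mathbb E\Lambda(f_1)^2\lesssim\iint g(h)g(h')k(h,h')\,dh\,dh'\lesssim1 .$$

All three terms in (T) are now $\lesssim\sqrt{L/n}$. ∎

## 5. The quadratic variation of the error

For $a,\beta\in(0,1)$ define
$$\mathcal E(a,\beta)=\int_0^1\!\!\int_0^1\big|K(a;s,U_n(s,u))-K(\beta;s,u)\big|^2\,du\,ds .$$
This is an ordinary integral, so it makes sense for random $\beta$.

**Proposition 5.** *There is an absolute constant $A\ge1$ such that the following holds with $\varepsilon=AL/n$. For each fixed $a$ with $\bar a\ge A\varepsilon$, it is likely that $\beta:=F_n(1,a)$ lies in $(0,1)$ and $\mathcal E(a,\beta)\lesssim\varepsilon$.*

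*Proof.* In this proof the implicit constants do not depend on $A$. We take $A$ large enough for finitely many requirements below, and put $\eta=A^{-1/2}$.

Replacing each $B_i$ by $-B_i$ and $a$ by $1-a$ leaves $\mathcal E(a,\beta)$ almost surely unchanged. So assume $a\le1/2$. Put
$$\lambda=1+|z(a)|,\qquad m=\varphi(z(a))\asymp a\lambda,\qquad J=[a/4,7a/4].$$
Since $z'=1/\varphi(z)$ and $z''=z/\varphi(z)^2$, (2.1) gives
$$|z|\lesssim\lambda,\qquad z'\asymp1/m,\qquad|z''|\lesssim1/(am)\qquad\text{on }J. \tag{5.1}$$

Work on the events of Lemmas 3 and 4. For $A$ large, (4.3) gives
$$|U_n(s,u)-u|\le\ell(u):=\tfrac1{16}\sqrt{\varepsilon(\bar u\vee\varepsilon)}\qquad(1/n\le s\le1). \tag{5.2}$$
It also shows that $\Delta:=\beta-a=R(1,a)$ satisfies
$$|\Delta|\lesssim\eta\sqrt{\varepsilon a},\qquad|\Delta|\le a/16 . \tag{5.3}$$
In particular $\beta\in J$.

Write $r=1-s$. Let $r_0=(\varepsilon/m)^2$ and $r_1=\kappa/\lambda^2$, where $\kappa\in(0,1/2]$ is a small absolute constant chosen in Step 2, independently of $A$. Since $a\ge A\varepsilon$, we have $r_0<r_1$ for $A$ large. Split the square of pairs $(s,u)$ into three regions:
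$$\Omega_{\rm exc}=\{r\le r_0\}\cup\{s\le1/n\}\cup\{\bar u\le\varepsilon\},$$
$$\Omega_{\rm near}=\{r_0<r\le r_1,\ |u-a|\le a/2\},$$
and the remainder $\Omega_{\rm far}$. We show that each contributes $\lesssim\varepsilon$ to $\mathcal E(a,\beta)$.

**Step 1: the exceptional region.** Here we bound the two kernels separately. Let
$$\Gamma=\{(s,v):\ r\le r_0\ \text{ or }\ s\le1/n\ \text{ or }\ \bar v\le2\varepsilon\}.$$
We claim that
$$\iint_\Gamma K(b;s,v)^2\,dv\,ds\lesssim\varepsilon\qquad\text{for all }b\in J. \tag{5.4}$$

We have $K\le r^{-1/2}$. By the semigroup property,
$$\int_0^1K(b;s,v)\,dv=\varphi(z(b))\asymp m . \tag{5.5}$$
So $\{r\le r_0\}$ contributes $\lesssim m\sqrt{r_0}=\varepsilon$ to (5.4), and $\{s\le1/n\}$ contributes $\lesssim1/n$.

Now suppose $\bar v\le2\varepsilon$, and put $y=z(v)$, $\zeta=z(b)$. For $A$ large we have $y^2-\zeta^2\ge1$, since otherwise (2.1) would give $\bar v\gtrsim\bar b\gtrsim A\varepsilon$. Let $g(\rho)=(\zeta-\rho y)/\sqrt{1-\rho^2}$. Then
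$$g'(\rho)=\frac{\rho\zeta-y}{(1-\rho^2)^{3/2}},\qquad(\rho\zeta-y)^2=(\zeta-\rho y)^2+(1-\rho^2)(y^2-\zeta^2).$$
Thus $|g'|\ge(1-\rho^2)^{-1}$, and in particular $g$ is monotone. Substituting $s=\rho^2$,
$$\int_0^1K(b;s,v)^2\,ds=\frac1\pi\int_0^1\frac{\rho\,e^{-g(\rho)^2}}{1-\rho^2}\,d\rho\le\frac1\pi\int_0^1e^{-g^2}|g'|\,d\rho\le1 .$$
Integrating over $\bar v\le2\varepsilon$ completes the proof of (5.4).

The case $b=\beta$ of (5.4) handles $K(\beta;s,u)$ on $\Omega_{\rm exc}$. For the other kernel, (5.2) shows that $(s,U_n(s,u))\in\Gamma$ whenever $(s,u)\in\Omega_{\rm exc}$. Hence
$$\iint_{\Omega_{\rm exc}}K(a;s,U_n(s,u))^2\,du\,ds\le\frac1n\sum_{i=1}^n\Theta_i,$$
where
$$\Theta_i=\int_0^1\mathbf 1_\Gamma(s,V_i(s))\,K(a;s,V_i(s))^2\,ds .$$
The $\Theta_i$ are i.i.d., and $\mathbb E\Theta_1\lesssim\varepsilon$ by (5.4).

We now use Khas'minskii's argument. By (3.1), for every $t<1$,
$$\mathbb E\Big[\int_t^1K(a;s,V_1(s))^2\,ds\,\Big|\,\mathcal F_t\Big]=\operatorname{Var}\big(\mathbf 1\{V_1(1)\le a\}\mid\mathcal F_t\big)\le\frac14 .$$
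Write $\Theta_1^j$ as $j!$ times an integral over ordered times, and condition successively. This gives $\mathbb E\Theta_1^j\le j!\,4^{1-j}\,\mathbb E\Theta_1$, so $\mathbb Ee^{\Theta_1}\le\exp(2\mathbb E\Theta_1)$. By Markov's inequality, with probability at least $1-e^{-L}$,
$$\frac1n\sum_i\Theta_i\le2\mathbb E\Theta_1+L/n\lesssim\varepsilon .$$

**Step 2: the far region.** Here $\bar u>\varepsilon$, so $\ell(u)=\sqrt{\varepsilon\bar u}/16\le\bar u/16$. We claim that if $(s,u)\in\Omega_{\rm far}$, $|w-u|\le\bar u/16$ and $|b-a|\le a/16$, then
$$\sqrt r+|z(b)-\sqrt s\,z(w)|\gtrsim1/\lambda . \tag{5.6}$$

If $r\le r_1$, then $|u-a|>a/2$. The interval between $w$ and $b$ then contains a subinterval of $J$ of length $a/4$. By (5.1), $|z(w)-z(b)|\gtrsim a/m\asymp1/\lambda$. Hence
$$|z(b)-\sqrt s\,z(w)|\ge\sqrt s\,|z(b)-z(w)|-r|z(b)|\ge(c-C\kappa)/\lambda .$$
Fix $\kappa$ so that $C\kappa\le c/2$. This proves (5.6) for $r\le r_1$, and for $r>r_1$ it is immediate.

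We first replace $U_n(s,u)$ by $u$. By (5.2) and Cauchy–Schwarz,
$$|K(a;s,U_n(s,u))-K(a;s,u)|^2\le\ell(u)\int_{|w-u|\le\ell(u)}|\partial_wK(a;s,w)|^2\,dw .$$
For fixed $w$, the relevant values of $u$ satisfy $\bar u\asymp\bar w$ and lie in an interval of length $\lesssim\sqrt{\varepsilon\bar w}$. Put $y=z(w)$ and $x=z(a)-\sqrt s\,y$. By Fubini's theorem and (5.6), the integral of the left side over $\Omega_{\rm far}$ is
$$\lesssim\varepsilon\iint_{\sqrt r+|x|\ge c/\lambda}\bar w\,|\partial_wK(a;s,w)|^2\,dw\,ds . \tag{5.7}$$
Using (2.1) and $\lambda\le(1+|x|)(1+|y|)$, we get
$$\bar w\,|\partial_wK|^2\,dw=\frac{\bar w\,s\,p_r'(x)^2}{\varphi(y)}\,dy\lesssim\frac{p_r'(x)^2}{1+|y|}\,|dx|\le\frac{(1+|x|)\,p_r'(x)^2}{\lambda}\,|dx| .$$
So by (2.2), the expression (5.7) is
$$\lesssim\frac\varepsilon\lambda\iint_{\sqrt r+|x|\ge c/\lambda}(\sqrt r+|x|)^{-4}\,dx\,dr\lesssim\varepsilon .$$

Next we replace $a$ by $\beta$. For $b$ between them and $(s,u)\in\Omega_{\rm far}$, the bounds (2.2), (5.1) and (5.6) give
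$$|\partial_bK(b;s,u)|^2\lesssim m^{-2}(\sqrt r+1/\lambda)^{-3}K(b;s,u).$$
By Cauchy–Schwarz in $b$, followed by (5.5) and (5.3),
$$\iint_{\Omega_{\rm far}}|K(a;s,u)-K(\beta;s,u)|^2\,du\,ds\lesssim\frac{\Delta^2}m\int_0^1\frac{dr}{(\sqrt r+1/\lambda)^3}\lesssim\frac{\varepsilon a\lambda}m\lesssim\varepsilon .$$

**Step 3: the near region.** Here the displacements $u-U_n(s,u)$ and $\beta-a$ nearly cancel. Put $h=m\sqrt r$, so that $s=s_h$ in the notation of Lemma 4, and
$$\varepsilon<h\le h_1:=m\sqrt{r_1}\lesssim a .$$
For $v\in[0,1]$ put $d=h+|v-a|$ and $D=R(s,v)-R(1,a)$. Since $d\ge\varepsilon$, (2.3) and (4.2) give
$$|D|\lesssim\sqrt{dL/n}+L/n\lesssim\eta d . \tag{5.8}$$
In particular, for every $\rho\ge h$, the proportion of the points $V_i(s)$ within distance $\rho$ of $a$ is $\lesssim\rho$. Summing over dyadic $\rho$ gives
$$\int_0^1\frac{du}{(h+|U_n(s,u)-a|)^2}\lesssim\frac1h . \tag{5.9}$$

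Now let $(s,u)\in\Omega_{\rm near}$ and take $v=U_n(s,u)$. By (5.2) and (5.3), the points $u$, $v$ and $v+\Delta$ lie in $J$. For almost every $s$ there are no ties, so $|F_n(s,v)-u|\le1/n$. Since $F_n(s,v)=v+\Delta+D$, it follows that
$$|u-(v+\Delta)|\le|D|+1/n .$$

The two kernels are $p_r(x)$ and $p_r(x')$, where $x=z(a)-\sqrt s\,z(v)$ and $x'=z(a+\Delta)-\sqrt s\,z(u)$. We have the identity
$$\begin{aligned}x'-x={}&(1-\sqrt s)\,[z(a+\Delta)-z(a)]+\sqrt s\int_0^\Delta[z'(a+\theta)-z'(v+\theta)]\,d\theta\\&+\sqrt s\,[z(v+\Delta)-z(u)] .\end{aligned}$$
By (5.1) and $r\le\sqrt r\lesssim h/a$,
$$m|x'-x|\lesssim|\Delta|\,d/a+|D|+1/n . \tag{5.10}$$
The right side is $\lesssim\eta d$, by (5.3), (5.8) and $1/n\le\eta^2\varepsilon$. On the other hand,
$$|v-a|/m\lesssim|z(a)-z(v)|\lesssim|x|+r|z(a)|\le|x|+\sqrt r ,$$
so $\sqrt r+|x|\gtrsim d/m$.

For $A$ large, the same lower bound therefore holds with $x$ replaced by any point between $x$ and $x'$. By (2.2), $|p_r'|\lesssim m^2/d^2$ on that segment. Using (5.10) and $|D|\le d\,S(h)$, we obtain
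$$|p_r(x)-p_r(x')|^2\lesssim\frac{m^2}{d^2}\Big(\frac{\Delta^2}{a^2}+S(h)^2+\frac1{n^2h^2}\Big).$$
Integrate in $u$ using (5.9), and then in $r$ using $m^2\,dr=2h\,dh$. By (5.3) and Lemma 4, the contribution of $\Omega_{\rm near}$ is
$$\lesssim\int_\varepsilon^{h_1}\Big(\frac{\Delta^2}{a^2}+S(h)^2+\frac1{n^2h^2}\Big)dh\lesssim\frac{\Delta^2}a+\frac Ln+\frac1{n^2\varepsilon}\lesssim\varepsilon .\qquad∎$$

## 6. The upper bounds

From now on $A$ is fixed and is absorbed into the constants.

### Proof of Theorem 1

We first show that, for each fixed $t>0$ and $a\in[0,1]$, it is likely that
$$\big|\sqrt n\,(a-F_n(t,a))-G(t,F_n(t,a))\big|\lesssim L/\sqrt n . \tag{6.1}$$
By scaling we may take $t=1$. Put $\beta=F_n(1,a)$.

Suppose $\bar a<A\varepsilon$. By (4.3), it is likely that $|a-\beta|\lesssim L/n$ and $\bar\beta\lesssim L/n$. Since $G(1,0)=G(1,1)=0$, (G1) shows that it is likely that $|G(1,\beta)|\lesssim L/\sqrt n$. This gives (6.1).

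Suppose $\bar a\ge A\varepsilon$. The value $\beta$ is not adapted, so we consider each possible value separately. For $1\le k<n$, let
$$N_k=\sqrt n\,(a-F_n(1,a))-G(1,k/n).$$
By (3.2) and (3.3), $N_k$ is the terminal value of a continuous martingale started at $0$, with quadratic variation $\mathcal E(a,k/n)$. The exponential martingale inequality gives
$$\mathbb P\big(|N_k|>\sqrt{2C}\,L/\sqrt n,\ \ \mathcal E(a,k/n)\le CL/n\big)\le2e^{-L}.$$
A union bound over $k$, together with Proposition 5, proves (6.1).

To obtain the uniform statement, we may assume $T=1$. It is likely that (6.1) holds at all times $1+j/n^2\in[1,2]$ and all $a\in n^{-1}\mathbb Z\cap[0,1]$. Work also on the event of Lemma 3.

Given $(t,u)\in[1,2]\times(0,1)$, choose a grid time $t'$ with $t'\le t\le t'+n^{-2}$. Choose a grid value $a$ with $a-1/n<U_n(t',u)\le a$. Then
$$F_n(t',a-1/n)<u\le F_n(t',a),$$
so (4.2) gives $|F_n(t',a)-u|\lesssim L/n$. Order statistics are $1$-Lipschitz in the maximum norm, so (4.1) gives $|U_n(t,u)-a|\lesssim L/n$. Finally, by (G1) with $\rho=CL/n$, it is likely that for all $(t,u)$,
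$$|G(t,u)-G(t',F_n(t',a))|\lesssim L/\sqrt n .$$
Combining these three bounds with (6.1) at $(t',a)$ proves the theorem. ∎

### Proof of Theorem 2(a)

Fix $\delta>0$. From (2.3) we obtain, for $s,t\in[0,1]$ and $\alpha,\alpha'\in[\delta,1-\delta]$,
$$\mathbb E|X^\alpha(t)-X^{\alpha'}(s)|^2\lesssim\sqrt{|t-s|}+|\alpha-\alpha'| . \tag{6.2}$$
We claim that it is likely that
$$\sup_{\delta\le\alpha\le1-\delta}\ \sup_{0\le t\le1}|X_n^\alpha(t)-X^\alpha(t)|\lesssim L/\sqrt n . \tag{6.3}$$

First let $L\le c_\delta n$, with $c_\delta$ small. Cover $[n^{-2},1]$ by $O(\log n)$ dyadic intervals. By Theorem 1, (G1) and scaling, it is likely that on all of them
$$\sqrt n\,(U_n(t,\alpha)-\alpha)=G(t,\alpha)+O(L/\sqrt n),\qquad|G(t,\alpha)|\lesssim\sqrt L .$$
Hence $|U_n(t,\alpha)-\alpha|\lesssim\sqrt{L/n}$, and this difference is at most $\delta/2$ if $c_\delta$ is small. Now
$$X_n^\alpha(t)=\sqrt{nt}\,\big(z(U_n(t,\alpha))-z(\alpha)\big),$$
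so Taylor's formula gives the bound in (6.3) for $t\ge n^{-2}$.

For $t\le n^{-2}$, it is likely that both processes are uniformly $O(\sqrt{L/n})$. For $X_n^\alpha$ this follows from the reflection principle applied to each $B_i$. For $X^\alpha$ it follows from (6.2) and (G1).

Now let $L>c_\delta n$. At least $\delta n$ particles satisfy $|B_i(t)|\ge|Q_n(t,\alpha)|$, so
$$|Q_n(t,\alpha)|\le\frac1{\delta n}\sum_{i=1}^n\sup_{s\le1}|B_i(s)| .$$
The summands are i.i.d. and sub-Gaussian, so it is likely that the right side is $\lesssim1+\sqrt{L/n}$. Together with (G1), this gives $|X_n^\alpha|+|X^\alpha|\lesssim\sqrt L\lesssim L/\sqrt n$ uniformly. This proves (6.3), which is the case $\gamma=0$.

For $\gamma>0$, fix $\alpha$ and put $\tau=L/n^2$. By (6.3), pairs with $|t-s|>\tau$ contribute to $\|X_n^\alpha-X^\alpha\|_\gamma$ at most a constant times
$$\tau^{-\gamma}L/\sqrt n=n^{2\gamma-1/2}L^{1-\gamma}.$$
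For pairs with $|t-s|\le\tau$, note that
$$|X_n^\alpha(t)-X_n^\alpha(s)|\le\sqrt n\,\Big(\max_i|B_i(t)-B_i(s)|+|z(\alpha)|\sqrt{|t-s|}\Big).$$
Apply (G2) to each $B_i$ with $H=1/2$, and to $X^\alpha$ with $H=1/4$. It is likely that these pairs contribute
$$\lesssim\sqrt{nL}\,\tau^{1/2-\gamma}+\sqrt L\,\tau^{1/4-\gamma}\lesssim n^{2\gamma-1/2}L^{1-\gamma}.\qquad∎$$

## 7. The lower bound

Fix $\alpha\in(0,1)$ and let $n$ be large. Put
$$k=\lceil n\alpha\rceil,\qquad\theta=\frac1{30},\qquad\tau=\frac{\log n}{n^2},\qquad y=\frac{\theta\log n}n .$$

**Proposition 6.** *With probability tending to one, there is $t\in[1/2,1-\tau]$ such that*
$$Q_n(t+\tau,\alpha)-Q_n(t,\alpha)\ge y .$$

*Proof.* We make about $\sqrt n$ successive attempts to open a gap above the $k$-th particle and move that particle into it.

Let $\sigma=n^{-1/2}$, $N=\lfloor\sqrt n/4\rfloor$ and $t_j=1/2+2j\sigma$. For $0\le j<N$, let $E_j$ be the event that the required inequality holds at $t=t_j+\sigma$. Then $E_j\in\mathcal F_{t_{j+1}}$.

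Fix $j$, and define vectors $b,x,g\in\mathbb R^n$ by
$$b_i=B_i(t_j),\qquad x_i=B_i(t_j+\sigma),\qquad g_i=B_i(t_j+\sigma+\tau)-x_i .$$
Let $q$ be the $k$-th smallest coordinate of $x$, attained at the index $i_*$. Let $I$ be the set of indices of the $n-k$ larger coordinates. Let $H_j$ be the event that
$$\text{(i)}\quad\sum_{i\in I}(x_i-b_i)\le3n\sigma,\qquad\qquad\text{(ii)}\quad x_i+g_i\ge q-y\ \text{ for all }i\in I .$$

*The event $H_j$ has probability $1-o(1)$, uniformly in $j$.* Given $x$, the sum in (i) is Gaussian. Its mean is
$$\frac{\sigma}{t_j+\sigma}\sum_{i\in I}x_i\le2\sigma\sum_i|x_i|,$$
and its variance is at most $n\sigma$. Since $\mathbb E|x_i|\le\sqrt{2/\pi}<1$, we have $\sum_i|x_i|\le n$ with probability $1-o(1)$. As $n\sigma\to\infty$, (i) holds with probability $1-o(1)$.

With probability $1-o(1)$ we also have $q\le|z(\alpha)|+1$. Given such a $q$ and given $I$, each $x_i$ with $i\in I$ is an $N(0,t_j+\sigma)$ variable conditioned to exceed $q$. Its density is bounded by a constant. So the conditional probability that (ii) fails is
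$$\lesssim n\int_0^\infty\Phi\Big(-\frac{y+w}{\sqrt\tau}\Big)\,dw\lesssim n\sqrt\tau\,e^{-y^2/(2\tau)}=\sqrt{\log n}\;n^{-\theta^2/2}\to0 .$$

*Opening a gap.* Let $\Psi(x)$ be obtained from $x$ by adding $2y$ to each coordinate in $I$. On vectors with distinct coordinates, $\Psi$ preserves the ranks and acts as a translation on each ordering chamber. Hence it is injective and preserves Lebesgue measure.

Given $\mathcal F_{t_j}$, the vector $x$ has density $\psi_b(x)=\prod_ip_\sigma(x_i-b_i)$, and $g$ is independent of $x$. If (i) holds, then for large $n$,
$$\frac{\psi_b(\Psi(x))}{\psi_b(x)}=\exp\Big(-\frac{2y}\sigma\sum_{i\in I}(x_i-b_i)-\frac{2y^2|I|}\sigma\Big)\ge e^{-6ny-2ny^2/\sigma}\ge\tfrac12n^{-6\theta}.$$

Suppose in addition that (ii) holds and $g_{i_*}\ge y$. The $k$-th smallest coordinate of $\Psi(x)$ is $q$. The vector $\Psi(x)+g$ has at least $n-k+1$ coordinates that are at least $q+y$, namely those in $I\cup\{i_*\}$. So the configuration $(\Psi(x),g)$ realizes $E_j$.

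Conditions (i) and (ii) do not involve $g_{i_*}$. Changing variables by $\Psi$ therefore gives
$$P_j:=\mathbb P(E_j\mid\mathcal F_{t_j})\ge\tfrac12n^{-6\theta}\,\Phi(-\theta\sqrt{\log n})\,\mathbb P(H_j\mid\mathcal F_{t_j})\ge n^{-1/4}\,\mathbb P(H_j\mid\mathcal F_{t_j})$$
for large $n$, because $6\theta+\theta^2/2<1/4$.

*Some attempt succeeds.* By Markov's inequality, $\sum_{j<N}\mathbb P(H_j^c\mid\mathcal F_{t_j})\le N/2$ with probability $1-o(1)$. On this event, $\sum_{j<N}P_j\ge Nn^{-1/4}/2$.

We finish with the usual conditional Borel–Cantelli argument (compare [4, 5]). Since $(1-P_j)e^{P_j}\le1$, the sequence
$$\mathbf 1_{E_0^c\cap\dots\cap E_{j-1}^c}\,\exp\Big(\sum_{i<j}P_i\Big)$$
is a supermartingale started at $1$. Hence the probability that no $E_j$ occurs is at most $o(1)+\exp(-Nn^{-1/4}/2)$, which tends to $0$. ∎

### Proof of Theorem 2(b) and (c)

By Proposition 6, with probability tending to one there is $t\in[1/2,1-\tau]$ such that
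$$X_n^\alpha(t+\tau)-X_n^\alpha(t)\ge\sqrt n\,(y-C\tau)\ge\frac\theta2\,\frac{\log n}{\sqrt n}.$$
On the other hand, apply (G2) to $X^\alpha$ with $H=1/4$, Hölder exponent $0$, and $L$ a large multiple of $\log n$. With probability tending to one,
$$\sup_{0\le t\le1-\tau}|X^\alpha(t+\tau)-X^\alpha(t)|\lesssim\frac{(\log n)^{3/4}}{\sqrt n}.$$
Each of these two statements concerns only one marginal law. So under any couplings, with probability tending to one,
$$\|X_n^\alpha-X^\alpha\|_\gamma\ge\frac\theta4\,\frac{\log n}{\sqrt n}\,\tau^{-\gamma}=\frac\theta4\,n^{2\gamma-1/2}(\log n)^{1-\gamma}.$$
This proves (b).

For (c), both processes are Hölder continuous of some order greater than $\gamma$. Their laws therefore live on a separable Banach space, the closure under $\|\cdot\|_\gamma$ of the smooth functions vanishing at $0$. Integrating (a) in $x$ gives the upper bound for $W_p$. Taking $x=\log n$ in (a) gives the upper bound for the Prokhorov distance. Part (b) gives the lower bound for $W_p$ directly, and for the Prokhorov distance by Strassen's coupling theorem. ∎
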